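\documentclass[11pt]{article}

\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{A proof of the extendability conjectures for\\ strongly regular and distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph with a perfect matching and more than $2t$ vertices is $t$-extendable if each of its
matchings with $t$ edges lies in a perfect matching. Cioab\u{a} and Li conjectured that every primitive
strongly regular graph of even order and valency $k$ is $(\lceil k/2\rceil-1)$-extendable, which would be
best possible. Cioab\u{a}, Koolen and Li made the same conjecture for distance-regular graphs of diameter
at least three, and proved it for the bipartite ones. We prove both conjectures. They follow from a sharp
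additive analogue of the spectral bounds on toughness: if a distance-regular graph of valency $k$ is neither
bipartite nor complete multipartite, then at least $q+k-2$ vertices must be deleted to leave $q\ge 2$
components. In particular, after deleting any set of fewer than $k$ vertices from such a graph, what remains
has a perfect matching whenever its order is even.
\end{abstract}

\section{The conjectures}
Let $G$ be a connected simple graph with $n$ vertices and diameter $D$. We write $N_i(x)$ for the set of
vertices at distance $i$ from a vertex $x$, and $N(x)=N_1(x)$. The graph $G$ is {\bf distance-regular} if there are
numbers $c_i,a_i,b_i$ such that, for every $x$, each vertex of $N_i(x)$ has $c_i$ neighbors in $N_{i-1}(x)$,
$a_i$ neighbors in $N_i(x)$ and $b_i$ neighbors in $N_{i+1}(x)$. Such a graph is regular of valency $k=b_0$, and
we put $\lambda=a_1$, $\mu=c_2$ and $k_i=|N_i(x)|$. A {\bf primitive strongly regular graph} is a
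distance-regular graph of diameter two that is not complete multipartite. Complete graphs are regarded as
complete multipartite.

For $t<n/2$, a connected graph with a perfect matching is {\bf $t$-extendable} if every matching with $t$ edges
is contained in a perfect matching. The notion is due to Plummer~\cite{Plum80}, and the largest such $t$ is
called the {\bf extendability} of the graph.

The $2$-extendable strongly regular graphs were determined by Holton and Lou~\cite{HoLo92} and Lou and
Zhu~\cite{LoZh96}. Brouwer and Haemers~\cite{BrHa05} proved that distance-regular graphs of even order are
$1$-extendable. Cioab\u{a} and Li~\cite{CiLi14} showed that the extendability of a primitive strongly regular
graph of even order is at least about $k/4$. They improved this to $\lfloor k/3\rfloor$ for a large range of
parameters, computed the extendability for several families, and proposed the following
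(see also \cite{CiGH21}).

\begin{conjecture}[Cioab\u{a} and Li~\cite{CiLi14}]
\label{srgconj}
Every primitive strongly regular graph of even order and valency $k$ is $(\lceil k/2\rceil-1)$-extendable.
\end{conjecture}

Cioab\u{a}, Koolen and Li~\cite{CiKL17} then considered larger diameters. For $D\ge3$ and $k\ge 3$ they proved
$2$-extendability, together with lower bounds in terms of $k$, $\lambda$ and $\mu$. They also posed the next conjecture
and proved it for bipartite graphs.

\begin{conjecture}[Cioab\u{a}, Koolen and Li~\cite{CiKL17}]
\label{drgconj}
Every distance-regular graph of even order, valency $k$ and diameter $D\ge 3$ is
$(\lceil k/2\rceil-1)$-extendable.
\end{conjecture}

The value $\lceil k/2\rceil-1$ cannot be raised in either conjecture. Indeed, suppose that $D\ge 2$ and that the
subgraph induced on $N(x)$ has a matching missing at most one vertex, as happens in the Johnson graphs. Then some
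matching with $\lceil k/2\rceil$ edges covers $N(x)$ and misses $x$, and it does not extend.

We prove both conjectures. It turns out that the deleted vertices need not span a matching at all, and that
the order may be odd.

\begin{theorem}
\label{matchthm}
Let $G$ be a distance-regular graph of order $n$ and valency $k$ that is neither bipartite nor complete
multipartite. If $X\subset V(G)$, $|X|<k$ and $n-|X|$ is even, then $G-X$ has a perfect matching.
Consequently, Conjectures~\ref{srgconj} and~\ref{drgconj} are true.
\end{theorem}

By Tutte's theorem, this is a question about the number $c(G-S)$ of components left by deleting a set $S$ of
vertices. The ratio $|S|/c(G-S)$ is well understood. Improving results of Alon~\cite{Alon95} and
Brouwer~\cite{Brou95}, Gu~\cite{Gu21} proved that it is at least $k/\theta-1$ for every disconnecting set of a
connected $k$-regular graph, where $\theta$ is the second largest absolute eigenvalue. Greaves and
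Zhu~\cite{GrZh26} recently proved a stronger bound conjectured by Haemers. For matching extension, however, one needs
the difference $|S|-c(G-S)$, about which Gu's bound says little when $c(G-S)$ is small, and nothing when
$\theta\ge k/2$. Our main result gives the minimum of this difference.

\begin{theorem}
\label{cutthm}
Let $G$ be a distance-regular graph of valency $k$ that is neither bipartite nor complete multipartite.
If $S\subset V(G)$ and $c(G-S)>1$, then
$$|S|\ge c(G-S)+k-2.$$
\end{theorem}

Equality holds for $S=N(x)$, so the scattering number of $G$, in the sense of Jung~\cite{Jung78}, is exactly
$2-k$. Neither exclusion can be dropped. For $k\ge 3$, the inequality fails for a color class of a bipartite
graph, and for $S=N(x)$ in a complete multipartite graph with parts of size at least three.

\section{The proof}
Our argument has points in common with Gu's proof~\cite{Gu21}. There, single-vertex components are dealt with separately, and a
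set $S$ leaving too many components is shown to produce large sets with no edges between them, which the
expander mixing lemma rules out. In our setting, a single-vertex component $\{x\}$ is forced to exist. We delete $x$
and its neighbors, and weight the remaining edges so that the graph is regular again. This produces three
components of large average degree. They are ruled out by the second eigenvalue when $D=2$, and by an
isoperimetric inequality when $D\ge 3$.

We use the following standard facts from \cite[Sections 1.3, 4.1 and 5.1]{BrCN89}. In a distance-regular graph,
$c_1\le\cdots\le c_D$, $k_{i-1}b_{i-1}=k_ic_i$, and $k_i\ge k$ for $1\le i\le D-1$. The graph is bipartite if and
only if every $a_i$ is zero. If $D=2$, then the two eigenvalues $\theta_1>\theta_2$ other than $k$ satisfy
$\theta_1\theta_2=\mu-k$ and $\theta_2<-1$, and $\mu=k$ only for complete multipartite graphs. These eigenvalues are
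integers, except possibly when $n=2k+1\equiv 1\pmod 4$ and they equal $(-1\pm\sqrt n)/2$.

We also need the following theorem, due to Brouwer and Mesner for $D=2$ and to Brouwer and Koolen in general.

\begin{theorem}[\cite{BrMe85,BrKo09}]
\label{connthm}
Let $G$ be a non-complete distance-regular graph of valency $k\ge 3$. If $G-S$ is disconnected and $|S|\le k$,
then $S=N(x)$ for some vertex $x$.
\end{theorem}

For disjoint sets $A,B\subset V(G)$, let $e(A,B)$ be the number of edges between them, let $e(A)$ be the number of edges
inside $A$, and let $\partial(A)=e(A,V(G)\setminus A)$. For nonempty $A$, let $\delta(A)=2e(A)/|A|$ be the
average degree of the subgraph induced on $A$. In place of the mixing lemma for two sets with no edges between
them, we use a well-known one-sided relative.

\begin{lemma}
\label{pairlem}
Let $G$ be a regular graph with second largest eigenvalue $\theta_1$. If $A$ and $B$ are disjoint nonempty
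vertex sets with $e(A,B)=0$, then $\min\{\delta(A),\delta(B)\}\le\theta_1$.
\end{lemma}
\begin{proof}
The vector equal to $1/|A|$ on $A$, to $-1/|B|$ on $B$ and to $0$ elsewhere is orthogonal to the all-ones vector.
Its Rayleigh quotient is therefore at most $\theta_1$, that is,
$\frac{\delta(A)}{|A|}+\frac{\delta(B)}{|B|}\le\theta_1\left(\frac1{|A|}+\frac1{|B|}\right)$.
\end{proof}

The next lemma is proved by averaging over geodesics (shortest paths). This is a familiar method for highly
symmetric graphs~\cite{BaSz92}, and related counts for distance-regular graphs appear in \cite{BrHa05,BrKo09}.

\begin{lemma}
\label{isolem}
Let $G$ be a distance-regular graph of order $n$ and valency $k$, let $A\subset V(G)$, and suppose that
$m=\min\{|A|,n-|A|\}\ge1$.
\begin{enumerate}
\item[(a)] If $m\ge k$, then $\partial(A)>k^2/3$.
\item[(b)] For every integer $j$ with $1\le j\le m$, we have $\partial(A)\ge j(k+1-j)$.
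\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $|A|=m$. Fix a vertex, list all vertices in order of their distance from it, and keep the
first $2m$, including the vertex itself. Suppose that $p_ik_i$ of these are at distance $i$, where $0\le p_i\le1$,
and let $L=\sum_i ip_ik_i$ be the sum of their distances. Since $k_i\ge k$ for $1\le i\le D-1$,
\begin{equation}
\label{Lbound}
L\le\sum_{\ell=1}^{2m-1}\lceil \ell/k\rceil .
\end{equation}

For every ordered pair $(y,z)$ at distance $i\ge1$, divide a load of $p_i$ equally among the $c_1\cdots c_i$
geodesics from $y$ to $z$. A geodesic of length $\ell$ can be prolonged at a given end in $b_\ell$ ways. Hence each
directed edge occurs in a given position in exactly $b_1\cdots b_{i-1}$ geodesics of length $i$. So all $nk$
directed edges carry the same total load, which must be $L/k$. Each $y\in A$ sends a load of at least
$\sum_ip_ik_i-|A|=m$ to vertices outside $A$, and all of it passes through directed edges leaving $A$. Therefore
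\begin{equation}
\label{flow}
\partial(A)\ge km^2/L .
\end{equation}

(a) Write $2m=ik+r$ with $0\le r<k$. Then $i\ge2$, so $r\le 2m-2k$. By (\ref{Lbound}),
$$2kL<2k\sum_{\ell=1}^{2m}\lceil \ell/k\rceil=4m^2+2mk+r(k-r)\le 4m^2+4mk-2k^2=6m^2-2(m-k)^2 .$$
Thus $kL<3m^2$, and (\ref{flow}) gives $\partial(A)>k^2/3$.

(b) If $m\le(k+1)/2$, then $\partial(A)\ge m(k+1-m)\ge j(k+1-j)$, because each vertex of $A$ has at most $m-1$
neighbors in $A$. For larger $m$ it suffices to prove that $\partial(A)>(k+1)^2/4-1$, since $j(k+1-j)$ is an
integer not exceeding $(k+1)^2/4$. If $(k+1)/2<m<k$, then (\ref{Lbound}) gives $L\le4m-k-2\le 4m^2/(k+2)$, and so
$\partial(A)\ge k(k+2)/4$, which is enough. If $m\ge k$, we use (a) and the identity
$k^2/3=(k+1)^2/4-1+(k-3)^2/12$.
\end{proof}

Our last lemma provides the weights. Its assertion about connectivity is known \cite{GGHR92,CiKo13,KoMa17}, and
the inequalities between intersection numbers in its proof are of the kind found in
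\cite[Sections 5.4 and 5.5]{BrCN89}. We prove all that we use.

\begin{lemma}
\label{weightlem}
Let $G$ be a distance-regular graph of valency $k\ge3$ that is neither bipartite nor complete multipartite. Put
$\beta=\theta_1+1$ if $D=2$, and $\beta=(k+1)/3$ if $D\ge3$. For a vertex $x$, let $H=G-(\{x\}\cup N(x))$.
Then $H$ is connected, and its edges can be given positive weights, each at most $k/\beta$, such that the weights
at every vertex of $H$ add up to $k$.
\end{lemma}
\begin{proof}
Suppose first that $D=2$. Then $\theta_1\ge1$ and $\theta_2\le-2$. For integer eigenvalues this follows from
$\theta_1\theta_2=\mu-k<0$ and $\theta_2<-1$, and otherwise it follows from $n\ge9$. Hence
$k-\mu\ge2\theta_1\ge\beta$. The graph $H$ is regular of degree $k-\mu>\theta_1$, so it is connected by
Lemma~\ref{pairlem}. We give every edge the weight $k/(k-\mu)$.

From now on let $D\ge3$. Every vertex of $H$ is joined inside $H$ to a vertex of $N_D(x)$, because $b_i>0$ for
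$i<D$. A path between two vertices of $N_D(x)$ that leaves $H$ has length at least $2D-2>D$, so it is not a
geodesic. Thus $H$ is connected.

As $G$ is not bipartite, there is a least $h$ with $a_h>0$. We first show that
\begin{equation}
\label{param}
\mu+1\le 2a_2\ \text{ if } h=1,\qquad\text{and}\qquad c_h\le a_h\ \text{ if } h\ge2 .
\end{equation}
Let $h\ge2$, and take adjacent vertices $y,z\in N_h(x)$. The vertex $x$ has $c_h$ neighbors at distance $h-1$ from
$z$. As $a_{h-1}=0$, each of them is at distance $h$ from $y$. Hence $c_h\le a_h$.

Let $h=1$, so that $\lambda>0$. Let $\alpha$ be the average, over all geodesics of length two, of the number of
vertices adjacent to all three vertices of the geodesic. Choose a geodesic $(y,u,v,z)$ of length three uniformly
at random. Then $(y,u,v)$ and $(u,v,z)$ are uniformly distributed geodesics of length two. None of the $\lambda$
common neighbors of $u$ and $v$ is adjacent to both $y$ and $z$, so $2\alpha\le\lambda$. Put $M=N(v)\cap N(y)$ and
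$A=N(v)\cap N_2(y)$. The subgraph induced on $N(v)$ is $\lambda$-regular, and so
$$a_2\lambda\ge e(A,M)+e(A,\{z\}).$$
Given $y$ and $v$, the vertex $u$ is uniform in $M$, and its $\lambda$ neighbors in $N(v)$ lie in $M\cup A$. Hence
$e(A,M)$ has mean $\mu(\lambda-\alpha)$. Every common neighbor of $u$, $v$ and $z$ lies in $A$, so $e(A,\{z\})$ has
mean at least $\alpha$. It follows that $a_2\lambda\ge\mu\lambda-(\mu-1)\alpha\ge(\mu+1)\lambda/2$, and
(\ref{param}) is proved.

If $h\le2$, then (\ref{param}) gives $\mu+1\le2a_2$ in both cases. Give the edges inside $N_2(x)$ the weight
$1+\mu/a_2$, and all other edges of $H$ the weight $1$. The weights at each vertex add up to $k$. Writing
$s=a_2+\mu$, we have $s\le k$ and $3a_2\ge s+1$, so the largest weight is
$$\frac{s}{a_2}\le\frac{3s}{s+1}\le\frac{3k}{k+1}=\frac k\beta .$$

Finally, let $h\ge3$. By (\ref{param}), $c_i\le c_h\le k/2$ for $i\le h$, and hence $b_i=k-c_i\ge c_i$ for $i<h$.
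Moreover, $b_2>c_2$. Otherwise $c_3=\mu=k/2>1$. For $y\in N_3(x)$, each of the $\mu$ vertices of $N(x)\cap N_2(y)$
would then be adjacent to $x$ and to all $\mu$ vertices of $N(y)\cap N_2(x)$. Two of them would have $\mu+1$ common
neighbors, which is impossible since $\lambda=0$.

Put $e_i=k_ib_i$ for $1\le i<h$, and $e_h=k_ha_h$. As $e_{i-1}=k_ic_i$ for $2\le i\le h$, we obtain
$e_1<e_2\le\cdots\le e_h$. Define
$$w_i=1+(-1)^i\frac{e_1}{e_i}\qquad(1\le i\le h).$$
Then $w_1=0$, and $0<w_i<2\le k/\beta$ for $i\ge2$. Give the weight $w_i$ to the edges between $N_i(x)$ and
$N_{i+1}(x)$ for $2\le i<h$, the weight $w_h$ to the edges inside $N_h(x)$, and the weight $1$ to all other edges
of $H$. The edges between $N(x)$ and $N_2(x)$, which are not in $H$, may be counted with the weight $w_1=0$.
So for $2\le i\le h$, the weights at a vertex of $N_i(x)$ add up to
$$k+\frac{e_{i-1}}{k_i}(w_{i-1}-1)+\frac{e_i}{k_i}(w_i-1)=k .$$
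For $i>h$, all $k$ edges at a vertex of $N_i(x)$ have weight $1$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[\bf Proof of Theorem~\ref{cutthm}]
If $k=2$, then $G$ is a cycle and the statement is clear. Let $k\ge3$, put $q=c(G-S)\ge2$, and assume for a
contradiction that
\begin{equation}
\label{contr}
|S|\le q+k-3 .
\end{equation}
If $|S|\le k$, then $S=N(x)$ for some $x$ by Theorem~\ref{connthm}, and $q=2$ by Lemma~\ref{weightlem}. This
violates (\ref{contr}). Hence $|S|>k$ and $q\ge4$.

Let $V_1,\dots,V_q$ be the vertex sets of the components of $G-S$, with $V_1$ a smallest one. Counting the edges at $S$
gives $\sum_i\partial(V_i)+2e(S)=k|S|$, so (\ref{contr}) implies
\begin{equation}
\label{budget}
\sum_{i=1}^q\bigl(\partial(V_i)-k\bigr)+2e(S)\le k(k-3).
\end{equation}
The complement of each $V_i$ contains $S$, and so has more than $k$ vertices. We use this whenever we apply
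Lemma~\ref{isolem} to $V_i$. In particular, part (b) with $j=1$ shows that every term on the left of
(\ref{budget}) is nonnegative.

\par\medskip
\noindent
{\bf Claim 1:} $|V_1|=1$.
\\Proof of Claim 1: Suppose that $|V_1|\ge2$, and let $b=\min\{|V_1|-1,\lfloor k/2\rfloor\}\ge1$.
Lemma~\ref{isolem}(b) with $j=b+1$ gives
$$\partial(V_i)-k\ge b(k-1-b)\qquad(1\le i\le q).$$
If $b=\lfloor k/2\rfloor$, the right side is at least $k(k-2)/4$, which contradicts (\ref{budget}) as $q\ge4$.
So $|V_1|=b+1$ and $b<k/2$.

Take adjacent vertices $y,z\in V_1$. The $2k-\lambda$ vertices of $N(y)\cup N(z)$ lie in $V_1\cup S$, so
(\ref{contr}) yields $\lambda\ge k+2-b-q$. The subgraph induced on $N(y)$ is $\lambda$-regular, and at most $b$ of
its $k$ vertices are outside $S$. Thus
$$2e(S)\ge\lambda(k-2b)\ge(k+2-b-q)(k-2b).$$
The left side of (\ref{budget}) is therefore at least
\begin{align*}
qb(k-1-b)+(k+2-b-q)(k-2b)&=q(b-1)(k-b)+(k+2-b)(k-2b)\\
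&\ge4(b-1)(k-b)+(k+2-b)(k-2b)\\
&=k(k-2)+b(k-2b).
\end{align*}
This exceeds $k(k-3)$, and Claim 1 follows.

\par\medskip
Write $V_1=\{x\}$, so that $N(x)\subset S$. Take $H$, $\beta$ and the edge weights from Lemma~\ref{weightlem}.

\par\medskip
\noindent
{\bf Claim 2:} At least three of the sets $V_2,\dots,V_q$ satisfy $\delta(V_i)>\beta-1$.
\\Proof of Claim 2: Let $S'=S\setminus N(x)$. Then $V_2,\dots,V_q$ are the vertex sets of the components of $H-S'$,
and $|S'|\le q-3$ by (\ref{contr}). Let $f_i$ be the total weight of the edges between $V_i$ and $S'$. Each $f_i$ is
positive because $H$ is connected, and
$$f_2+\cdots+f_q\le k|S'|\le k(q-3).$$
Hence at least three of these $q-1$ numbers are smaller than $k$.

On the other hand, suppose that $\delta=\delta(V_i)\le\beta-1$. The weights at each vertex add up to $k$, no weight
exceeds $k/\beta$, and $|V_i|\ge\delta+1$. Therefore
$$f_i\ge k|V_i|\left(1-\frac\delta\beta\right)\ge k(\delta+1)\left(1-\frac{\delta}{\delta+1}\right)=k .$$
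This proves Claim 2.

\par\medskip
If $D=2$, then $\beta-1=\theta_1$, and Claim 2 contradicts Lemma~\ref{pairlem}. So let $D\ge3$, in which case
$\beta-1=(k-2)/3$.

\par\medskip
\noindent
{\bf Claim 3:} If $\delta(V_i)>(k-2)/3$, then $\partial(V_i)>k(k-\lambda)/3$.
\\Proof of Claim 3: Put $m=|V_i|$ and $\delta=\delta(V_i)>0$. By Lemma~\ref{isolem}(a), we may assume that $m<k$.
Let $d(y)$ be the number of neighbors of $y$ in $V_i$. Every edge $yz$ inside $V_i$ satisfies
$d(y)+d(z)\le m+\lambda$. Summing over these $m\delta/2$ edges and using convexity, we get
$m\delta^2\le\sum_{y\in V_i}d(y)^2\le m\delta(m+\lambda)/2$. Hence
\begin{equation}
\label{mantel}
2\delta\le m+\lambda\qquad\text{and}\qquad\partial(V_i)=m(k-\delta)\ge\frac{m(2k-m-\lambda)}2 .
\end{equation}
If $m\ge2k/3$, this gives $\partial(V_i)>m(k-\lambda)/2\ge k(k-\lambda)/3$.

Otherwise, let $r=2k-3m>0$. Since $3m\ge3(\delta+1)>k+1$, we have $r\le k-2$. By (\ref{mantel}), we also have
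$\lambda\ge2\delta-m>(r-4)/3$, and then
\begin{align*}
6\,\partial(V_i)-2k(k-\lambda)&\ge3m(2k-m)-2k^2+\lambda r\\
&>3m(2k-m)-2k^2+\frac{r(r-4)}3\\
&=\frac23\bigl(k(k-r)-2r\bigr)\ \ge\ \frac43(k-r)\ >\ 0 .
\end{align*}
This proves Claim 3.

\par\medskip
By Claims 2 and 3, three of the components satisfy $\partial(V_i)>k(k-\lambda)/3$. Also $2e(S)\ge k\lambda$,
because $S$ contains $N(x)$. So the left side of (\ref{budget}) is greater than
$$k(k-\lambda)-3k+k\lambda=k(k-3),$$
which is the desired contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{matchthm}]
Suppose that $G-X$ has no perfect matching. By Tutte's theorem~\cite{Tutt47}, there is a set
$T\subset V(G)\setminus X$ such that $G-X-T$ has more than $|T|$ components of odd order. As $n-|X|$ is even, it has
at least $|T|+2$ of them. Then $S=X\cup T$ satisfies $c(G-S)\ge2$ and
$$|S|\le k-1+|T|\le c(G-S)+k-3,$$
contradicting Theorem~\ref{cutthm}.

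A matching with $\lceil k/2\rceil-1$ edges covers fewer than $k$ vertices. So if $n$ is even, $G$ is
$(\lceil k/2\rceil-1)$-extendable. A bipartite graph of diameter two is complete bipartite, and a complete
multipartite graph has diameter at most two. Thus we have proved Conjecture~\ref{srgconj}, and
Conjecture~\ref{drgconj} for non-bipartite graphs. The bipartite case of Conjecture~\ref{drgconj} is the result of
Cioab\u{a}, Koolen and Li~\cite{CiKL17} quoted in Section~1.
\end{proof}

\end{document}
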